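\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Mc}{M_{ch}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Space-time estimates for gaseous stars up to the Chandrasekhar mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak solutions of the three-dimensional Euler--Poisson equations with pressure $P\ge K\rho^\gamma$, without symmetry or moment assumptions. For $\gamma=\frac43$, energy $E$ and any mass $M$ below the Chandrasekhar mass $\Mc$, we prove that
$$\int_0^\infty\!\!\int_{\R^3}\rho^{1/3}P\dd x\dd t\le C\,\frac{M^{1/3}\sqrt{ME}}{1-M/\Mc}$$
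with a universal constant $C$. Both the threshold and the rate are optimal. Serre had obtained such a bound for small masses, assuming that the integral is locally finite. For $\gamma\in(\frac65,\frac43)$ we prove a global bound below the Lane--Emden star. We also show that the integral is locally finite for every $\gamma\in(\frac65,2]$, which answers a question of Serre. The main tool is an interaction Morawetz inequality whose length scale is selected by a convex minimization problem.
\end{abstract}

\maketitle

\section{Introduction}

An inviscid gas moving under its own Newtonian gravity obeys the Euler--Poisson equations
\begin{align}
&\partial_t\rho+\dv(\rho u)=0,\label{e1}\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P=-\rho\nabla V,\label{e2}\\
&\Delta V=4\pi\rho,\qquad V\to0\ \text{ as }|x|\to\infty,\label{e3}
\end{align}
for $(t,x)\in(0,T)\times\R^3$. Here $\rho\ge0$ is the density, $u$ the velocity and $V$ the potential. Of the pressure we require only
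\begin{equation}\label{eP}
P\ge K\rho^\gamma,\qquad K>0,\quad \tfrac65<\gamma\le2 .
\end{equation}
This covers the polytropes $P=K\rho^\gamma$, and ideal gases with entropy bounded below. For a density $f$ put
$$M(f)=\int f\dd x,\qquad U(f)=\int f^\gamma\dd x,\qquad W(f)=\frac12\iint\frac{f(x)f(z)}{|x-z|}\dd x\dd z .$$
Smooth flows of these gases conserve the mass $M=M(\rho)$ and the energy
$$E(t)=\int\Big(\frac12\rho|u|^2+\frac{P}{\gamma-1}\Big)\dd x-W(\rho).$$

The Lane--Emden stars are the static spherical solutions with $P=K\rho^\gamma$. For $\gamma=\frac43$ they all have the same mass, the Chandrasekhar mass $\Mc\approx4.55K^{3/2}$ \cite{Ch}. M. Cheng, X. Cheng and Z. Lin \cite{CCL} characterized these stars variationally for $\gamma\in(\frac65,\frac43]$. Below the resulting thresholds they constructed spherically symmetric global weak solutions, building on G.-Q. Chen, L. He, Y. Wang and D. Yuan \cite{CHWY}, and they proved that the support of a global strong solution expands. Particular expanding stars go back to \cite{GW,FL}. Open families of expanding smooth solutions were obtained in \cite{HJ,HJL}, and recently by G. Chen and Z. Lin \cite{CL}.

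We are concerned with the space-time integral
$$Z(T)=\int_0^T\!\!\int\rho^{1/3}P\dd x\dd t ,$$
which plays the role of a Strichartz norm. In the absence of gravity, D. Serre \cite{S1} proved $Z(\infty)\le CM^{1/3}\sqrt{ME}$ by compensated integrability. His method extends to repulsive forces \cite{S2,AGT}, whose stress tensor can be taken positive. The stress of gravity has the opposite sign.

In \cite{S3}, Serre treated self-gravity as a source term in $L^1$. For $\gamma\ge\frac32$ he showed that admissible flows satisfy $Z<\infty$ on bounded time intervals. He called such flows \emph{super-admissible}, and left open whether admissibility implies super-admissibility when $\gamma<\frac32$. For $\gamma=\frac43$ he bounded $Z(\infty)$ for super-admissible flows whose mass is below a threshold that comes from the constants in two functional inequalities. As far as we know, no global bound was available for larger masses or for $\gamma<\frac43$.

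If $\gamma<\frac32$, the energy does not control $\rho\nabla V$ in $L^1$. We therefore write the force in the symmetrized form
$$G(f,\psi)=\frac12\iint f(x)f(z)\frac{(\psi(x)-\psi(z))\cdot(x-z)}{|x-z|^3}\dd x\dd z .$$
It satisfies $|G(f,\psi)|\le\|\nabla\psi\|_\infty W(f)$, and $G(\rho,\psi)=\int\rho\nabla V\cdot\psi\dd x$ whenever the unsymmetrized double integral converges absolutely.

\begin{definition}\label{def}
Let $0<T\le\infty$. A \emph{weak solution} is a measurable triple $(\rho,u,P)$ with $0\le\rho\not\equiv0$ and \eqref{eP}, with the following properties. The quantity $\int(\rho+\rho|u|^2+P)\dd x$ is essentially bounded on $(0,T')$ for each $T'<T$. Equation \eqref{e1} holds in distributions, and
$$\int_0^T\!\!\int\big(\rho u\cdot\partial_t\psi+\rho u\otimes u:\nabla\psi+P\dv\psi\big)\dd x\dd t=\int_0^TG(\rho,\psi)\dd t$$
for all $\psi\in C_c^1((0,T)\times\R^3;\R^3)$. The solution is \emph{admissible with energy $E$} if $E(t)\le E$ for a.e.\ $t$.
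\end{definition}

We begin with the critical exponent.

\begin{theorem}\label{T1}
Let $\gamma=\frac43$. There are universal constants $C,c>0$ with the following properties. Every admissible solution with energy $E$ and mass $M<\Mc$ satisfies
\begin{equation}\label{main}
M^{-1/3}Z(T)+\int_0^T\!\!\int\rho|\nabla V|\dd x\dd t\le C\,\frac{\sqrt{ME}}{1-M/\Mc}.
\end{equation}
For every $M\in(0,\Mc)$ there is a global solution with $P=K\rho^{4/3}$, mass $M$ and constant energy $E>0$ such that
\begin{equation}\label{lower}
M^{-1/3}Z(\infty)\ge c\,\frac{\sqrt{ME}}{1-M/\Mc}.
\end{equation}
\end{theorem}

\begin{remark}
At $M=\Mc$ the Lane--Emden star has $Z(\infty)=\infty$. The threshold in \cite[Theorem 1.4]{S3} is at most $2^{-1/2}(K/C_4'C_H)^{3/2}$, in the notation of that paper. There $C_4'\ge\frac12(9\pi)^{-1/3}$, and a uniform ball gives $C_H\ge4\pi^2(4\pi/3)^{-4/3}$. That threshold is thus below $0.76K^{3/2}$, less than a fifth of $\Mc$.
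\end{remark}

For $\gamma<\frac43$ there is exactly one Lane--Emden star of each mass, up to translation.

\begin{theorem}\label{T2}
Let $\gamma\in(\frac65,\frac43)$. Let $\rho_*$ be the Lane--Emden star of mass $M$, and $E_*$ its energy. Every admissible solution of mass $M$ and energy $E$ with
\begin{equation}\label{below}
E<E_*,\qquad U(\rho(0))<U(\rho_*)
\end{equation}
satisfies $Z(T)\le C(\gamma,K,M,E)$, independently of $T$.
\end{theorem}

\begin{remark}
Condition \eqref{below} is a form of the invariant set of \cite[Theorem 1.5]{CCL}. The star $\rho_*$ shows that the strict inequalities are needed. Theorems \ref{T1} and \ref{T2} are counterparts for a gas of the scattering theorems below the ground state for focusing Schr\"odinger equations \cite{D,DM}. For the energy-critical wave equation, the growth of the scattering norm near the threshold was determined in \cite{DuM}.
\end{remark}

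The next result needs no threshold.

\begin{theorem}\label{T3}
Let $\gamma\in(\frac65,2]$. If a weak solution satisfies
\begin{equation}\label{bounds}
U(\rho(t))\le\bar U,\qquad\int\rho|u|\dd x\le\Pi\qquad\text{for a.e. }t\in(0,T),
\end{equation}
then $Z(T)\le4M^{1/3}(\Pi+M^2TR_0^{-2})$ with $R_0=R_0(\gamma,K,\bar U)>0$. In particular, $\rho^{\gamma+1/3}\in L^1((0,T')\times\R^3)$ for every weak solution and every $T'<T$.
\end{theorem}

\begin{remark}
If $\gamma>\frac43$, or if $\gamma=\frac43$ and $M<\Mc$, the energy inequality implies \eqref{bounds}. Hence admissible flows are super-admissible, and this hypothesis can be removed from Theorems 1.3 and 1.4 of \cite{S3}. All our upper bounds are a priori estimates. We do not address the existence of solutions without symmetry.
\end{remark}

Below the thresholds the gas is asymptotically free, in the following sense.

\begin{corollary}\label{cor}
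Let $T=\infty$ in Theorem \ref{T1} or Theorem \ref{T2}. Then for every $R>0$,
\begin{equation}\label{graf}
\int_1^\infty\!\!\int_{|x|\le Rt}\Big(\rho\Big|u-\frac xt\Big|^2+P\Big)\dd x\,\frac{\mathrm{d}t}{t}<\infty .
\end{equation}
Moreover, $t^3\rho(t,t\xi)\dd\xi$ converges narrowly to a measure of mass $M$ as $t\to\infty$.
\end{corollary}

The proofs combine three ideas.
\begin{itemize}
\item As in \cite{S1}, we test the equations with a convex function given by Brenier's theorem. We first convolve this function with a Neumann series, chosen so that the pressure absorbs the short-range part of gravity. This proves Theorem \ref{T3}. It reduces the global bounds to an estimate of $\int r_1(t)^{-2}\dd t$, where $r_1(t)$ is the smallest radius of a ball that holds a fixed small mass.
\item We estimate this integral by interaction Morawetz inequalities in the sense of \cite{CKSTT}. As in the work of B. Dodson \cite{D}, the weight must be nearly quadratic at the scale of the solution, so that the sharp inequality of Lemma \ref{sharp} applies. The scale therefore moves with time. Our model is Sundman's inequality \cite{Su} for the square root of the moment of inertia $\mathcal I$, together with the formula $\sqrt{\mathcal I}=\min_\ell(\mathcal I/2\ell+\ell/2)$. We choose the scale as the minimizer of a functional that is jointly convex in the scale and the particle positions. Changing the scale then produces no error term. A one-parameter family of such functionals, summed with exponential weights, detects a concentration of mass at any scale.
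\item Near $\Mc$, one member of the family is convex in time by itself. This gives the rate in \eqref{main}.
\end{itemize}

\noindent\textbf{Notation.} Balls $B(y,R)$ are open, $B_R=B(0,R)$, and $f(B)=\int_Bf\dd x$. The operators $\nabla$ and $\Delta$ act in $x$, while $D^2$ is the Hessian in $(t,x)$. We write
$$S=\begin{pmatrix}\rho&\rho u^T\\ \rho u&\rho u\otimes u+P\,\mathrm{Id}\end{pmatrix}\ge0,\qquad \det S=\rho P^3 .$$
The map $(\rho,u,P)(t,x)\mapsto(\rho,\lambda u,\lambda^2P)(t,x/\lambda)$ replaces $K$ by $\lambda^2K$ and respects all the statements above. From now on $K=1$.

Section \ref{s2} collects the variational and virial tools. Section \ref{s3} contains the proof of Theorem \ref{T3}, and Section \ref{s4} a global estimate for arbitrary mass. We prove Theorem \ref{T1} in Section \ref{s5}, and Theorem \ref{T2} and the corollary in Section \ref{s6}.

\section{Preliminaries}\label{s2}

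In the first two lemmas $\gamma\in(\frac65,\frac43]$. Let $\rho_*$ be a Lane--Emden star, with $M_*=M(\rho_*)$ and $U_*=U(\rho_*)$. It satisfies $W(\rho_*)=3U_*$. Define
$$j(f)=\Big(\frac{M(f)}{M_*}\Big)^{a}\Big(\frac{U(f)}{U_*}\Big)^{b-1},\qquad a=\frac{5\gamma-6}{3(\gamma-1)}>0,\quad b=\frac1{3(\gamma-1)}\ge1 .$$
The number $j(f)$ is monotone in $f$. For $\gamma=\frac43$ it equals $(M(f)/\Mc)^{2/3}$.

\begin{lemma}\label{sharp}
For $0\le f\in L^1\cap L^\gamma$ we have $W(f)\le3j(f)U(f)$.
\end{lemma}

\begin{proof}
For $\gamma=\frac43$ this is \cite[Theorem 3.1]{CCL}; see also \cite{BCL}. For $\gamma<\frac43$, \cite[Theorem 4.2]{CCL} states that $\rho_*$ minimizes $c_1U+c_2M$, for certain $c_1,c_2>0$, among nonzero densities with $W=3U$. The quotient $W/(M^aU^b)$ is invariant under $f\mapsto\alpha f(\lambda\,\cdot)$. Suppose it is larger at some $f$ than at $\rho_*$. Rescale $f$ so that $M(f)=M_*$ and $W(f)=3U(f)$. Then $U(f)^{b-1}<U_*^{b-1}$, which contradicts minimality.
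\end{proof}

\begin{lemma}\label{loc}
Let $R\in(0,\infty]$, and suppose $j(f1_B)\le j_0$ for all balls $B$ of radius $R$ (with $B=\R^3$ if $R=\infty$). Let $\phi$ be continuous and nonincreasing on $[0,\infty)$, with $\phi(\infty)=0$. Then
$$\frac12\iint f(x)f(z)\frac{\phi(\max(|x|,|z|))}{|x-z|}\dd x\dd z\le3j_0\int f^\gamma\phi(|x|)\dd x+\frac38M(f)^2\frac{\phi(R)}R .$$
\end{lemma}

\begin{proof}
Put $f_r=f1_{B_r}$. The left side equals $\int_0^\infty W(f_r)\,(-\mathrm{d}\phi(r))$. For $r\le R$, Lemma \ref{sharp} gives $W(f_r)\le3j_0U(f_r)$.

For $r>R$, apply Lemma \ref{sharp} to $f_r1_{B(\xi,R)}$ and integrate with respect to $\mathrm{d}\xi/|B_R|$. Since
$$\frac{|B(x,R)\cap B(z,R)|}{|B_R|}\ge1-\frac{3|x-z|}{4R},$$
we obtain $W(f_r)\le3j_0U(f_r)+3M(f)^2/8R$. Now integrate in $r$.
\end{proof}

Let $\gamma\in(\frac65,2]$, and consider a weak solution satisfying \eqref{bounds}. By \eqref{e1} the mass is constant. After a change on a null set of times, $\rho(t)$ is defined for all $t\in[0,T)$ and
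\begin{equation}\label{lip}
\Big|\int\varphi\,(\rho(t)-\rho(t'))\dd x\Big|\le\Pi\|\nabla\varphi\|_\infty|t-t'|
\end{equation}
for bounded Lipschitz $\varphi$. We always use this version. It is narrowly continuous, so $U(\rho(t))$ is lower semicontinuous and at most $\bar U$ for every $t$.

The function $W(\rho(t))$ is continuous. Indeed, by Young's inequality, replacing the kernel $|x|^{-1}$ by $\min(|x|^{-1},R^{-1})$ changes $W$ by at most $CR^{5-6/\gamma}\bar U^{2/\gamma}$.

\begin{lemma}\label{vir}
Let $\theta\in C^2((t_1,t_2)\times\R^3)$ have bounded first and second derivatives, where $(t_1,t_2)\subset(0,T)$. The following identities hold in $\mathcal D'(t_1,t_2)$.

\emph{(i)} The function $F_\theta=\int\rho(\theta_t+u\cdot\nabla\theta)\dd x$ satisfies
$$F_\theta'=\int S:D^2\theta\dd x-G(\rho,\nabla\theta).$$

\emph{(ii)} Suppose $\theta$ is even in $x$, and put $q=(1,u(x)-u(y))$. Then
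\begin{multline*}
\frac{\mathrm d}{\mathrm dt}\iint\rho(x)\rho(y)\,q\cdot\nabla_{t,x}\theta(t,x-y)\dd x\dd y=\iint\rho(x)\rho(y)\,q^TD^2\theta(t,x-y)\,q\dd x\dd y\\
+2\int\rho(y)\Big[\int P\,\Delta\theta(t,x-y)\dd x-G\big(\rho,\nabla\theta(t,\cdot-y)\big)\Big]\dd y .
\end{multline*}
\end{lemma}

\begin{proof}
The weak formulation extends to test functions that are bounded together with their first derivatives. To see this, insert a cutoff $\chi(x/R)$ and use dominated convergence. For (i), test \eqref{e1} with $\theta_t$ and \eqref{e2} with $\nabla\theta$.

The moments $\int\rho\varphi\dd x$ and $\int\rho u\cdot\psi\dd x$ are locally Lipschitz in $t$. The product rule therefore gives the balance laws for $\rho(x)\rho(y)$ and $\rho(x)\rho(y)u(x)$ against products $\varphi_1(x)\varphi_2(y)$. By density and cutoffs they hold against the same class of test functions on $\R^6$. Test them with $\theta_t(t,x-y)$ and $\nabla\theta(t,x-y)$, and use the symmetry between $x$ and $y$. This gives (ii).
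\end{proof}

\section{Local space-time estimates for $\gamma>\frac65$}\label{s3}

In this section $\gamma\in(\frac65,2]$ and \eqref{bounds} holds.

\subsection{The short-range part of gravity}

Let $G_{R_0}$ denote the part of $G$ that comes from $|x-z|\le R_0$.

\begin{lemma}\label{short}
There are $R_0=R_0(\gamma,\bar U)>0$ and a radial function $g\ge0$, supported in $\overline{B}_{8R_0}$ and with $\|g\|_1\le\frac14$, such that
$$G_{R_0}(f,\nabla\theta)\le\int f^\gamma\,(g*\Delta\theta)\dd x$$
for every convex $\theta\in C^2(\R^3)$ and every density $f$ with $U(f)\le\bar U$.
\end{lemma}

\begin{proof}
Fix $x\ne z$ and put $r=|x-z|$. We claim that
\begin{equation}\label{cvx}
(\nabla\theta(x)-\nabla\theta(z))\cdot(x-z)\le\frac1r\int_{B(x,3r)}\Delta\theta .
\end{equation}
Subtracting an affine function, we may assume $\theta(x)=0$ and $\nabla\theta(x)=0$. Then $\theta\ge0$, and by convexity the left side is at most $\theta(2z-x)$. Since $\theta$ is subharmonic, this value is at most the mean of $\theta$ on $B(2z-x,r)$. That is at most $27$ times its mean on $B(x,3r)$, hence at most $27$ times its mean on $\partial B(x,3r)$. On this sphere $\theta\le3r\,\partial_\nu\theta$. The divergence theorem now gives \eqref{cvx} with the constant $9/4\pi<1$.

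If $\xi\in B(x,3r)$, then $x,z\in B(\xi,4r)$. Also $r^{-4}=C\int_{4r}^{8r}R^{-5}\dd R$. Therefore
$$G_{R_0}(f,\nabla\theta)\le C\int\Delta\theta(\xi)\int_0^{8R_0}\frac{f(B(\xi,R))^2}{R^4}\frac{\mathrm dR}R\dd\xi .$$
For a ball $B$ of radius $R$, H\"older's inequality gives
$$f(B)^\gamma\le|B|^{\gamma-1}\int_Bf^\gamma\qquad\text{and}\qquad f(B)\le\bar U^{1/\gamma}|B|^{1-1/\gamma}.$$
Writing $f(B)^2=f(B)^\gamma f(B)^{2-\gamma}$, we find
$$\frac{f(B)^2}{R^4}\le C\bar U^{2/\gamma-1}R^{5-6/\gamma}\frac1{|B|}\int_Bf^\gamma .$$
The inequality of the lemma thus holds with
$$g=C\bar U^{2/\gamma-1}\int_0^{8R_0}R^{5-6/\gamma}\frac{1_{B_R}}{|B_R|}\frac{\mathrm dR}R .$$
As $\gamma>\frac65$, we have $\|g\|_1\le\frac14$ for small $R_0$.
\end{proof}

\subsection{Convex test functions}

With this $R_0$, set
$$I(t)=\iint_{|x-z|>R_0}\frac{\rho(x)\rho(z)}{|x-z|^2}\dd x\dd z\le\frac{M^2}{R_0^2},\qquad X(T)=\Pi+\int_0^TI\dd t .$$

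\begin{proposition}\label{P3}
Let $\theta$ be as in Lemma \ref{vir} and convex in $(t,x)$, with $|\theta_t|\le\tau$ and $|\nabla\theta|\le1$. Then
\begin{equation}\label{mor}
\int_{t_1}^{t_2}\!\!\int S:D^2\theta\dd x\dd t\le8\big(\tau M+X(T)\big).
\end{equation}
Moreover,
\begin{equation}\label{ZX}
Z(T)\le4M^{1/3}X(T).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Define
$$\tilde\theta=\theta+\sum_{n\ge1}(2g)^{*n}*\theta,$$
with convolutions in $x$. The total mass of the kernel is at most $2$, and its first moment is finite. Hence $\tilde\theta$ is convex and admissible in Lemma \ref{vir}, with $D^2\tilde\theta\ge D^2\theta$, $|\tilde\theta_t|\le2\tau$ and $|\nabla\tilde\theta|\le2$. By construction,
$$2g*\Delta\tilde\theta=\Delta\tilde\theta-\Delta\theta\le\Delta\tilde\theta .$$
Lemma \ref{short} then gives $G(\rho,\nabla\tilde\theta)\le\frac12\int P\Delta\tilde\theta\dd x+2I$. By Lemma \ref{vir}(i),
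$$F_{\tilde\theta}'\ge\frac12\int S:D^2\theta\dd x-2I .$$
Since $|F_{\tilde\theta}|\le2\tau M+2\Pi$, this proves \eqref{mor}.

\textbf{Step 2.} This step is Serre's argument \cite{S1}. We may assume $X=X(T)<\infty$, and also $X>0$ after increasing $\Pi$ slightly. Let $0\le f\le\rho^{1/3}P$ be bounded, nonzero and compactly supported in $(0,T)\times\R^3$. Put $\tau=X/M$ and $\mathcal C=[-\tau,\tau]\times\overline B_1$.

By Brenier's theorem \cite{Br}, there is a convex $\theta$ on $\R^4$, with gradient in $\mathcal C$, whose gradient pushes $f/\|f\|_1$ to the uniform probability measure on $\mathcal C$. By McCann's theorem \cite{Mc}, its Alexandrov Hessian satisfies $\det D^2\theta=|\mathcal C|f/\|f\|_1$ a.e.\ on $\{f>0\}$.

The mollifications of $\theta$ satisfy \eqref{mor}, and their Hessians converge a.e.\ to the Alexandrov Hessian. We have $S:D^2\theta\ge4(\det S\det D^2\theta)^{1/4}$ and $\det S\ge f^3$. Fatou's lemma gives
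$$4|\mathcal C|^{1/4}\|f\|_1^{3/4}\le16X,\qquad|\mathcal C|=\frac{8\pi X}{3M}.$$
Thus $\|f\|_1\le(96/\pi)^{1/3}M^{1/3}X$. Letting $f$ increase to $\rho^{1/3}P$ proves \eqref{ZX}.
\end{proof}

Theorem \ref{T3} follows from \eqref{ZX} and $I\le M^2/R_0^2$.

\section{An interaction Morawetz inequality with a moving scale}\label{s4}

In this section $\gamma\in(\frac65,\frac43]$ and \eqref{bounds} holds.

\subsection{The weight}

Let $0<\varepsilon\le\frac14$ and $L\ge4$. Choose a smooth nondecreasing function $s:[0,\infty)\to[0,1)$ such that $s=0$ on $[0,1]$, $s=\varepsilon$ on $[2,L]$, and $1-s(r)=O(r^{-2})$ at infinity. Define
$$w(r)=\exp\Big(-\int_0^r\frac{s(r')}{r'}\dd r'\Big),\qquad v=\min(w,w(L)),\qquad\beta(r)=\int_r^\infty r'(1-s)w\dd r' .$$
Then $w=1$ on $[0,1]$ and $w(L)\le(L/2)^{-\varepsilon}$. The function $rw$ increases to a finite limit $\omega$, and $\beta$ decreases strictly to $0$. The function $h=\beta+r^2w$ satisfies
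$$h'=rw,\qquad0<h''=(1-s)w=O(r^{-3}).$$

For $\ell>0$ put $h_\ell(x)=\ell h(|x|/\ell)$, $w_\ell(r)=w(r/\ell)/\ell$ and $v_\ell(r)=v(r/\ell)/\ell$. Then
$$\nabla h_\ell=w_\ell(|x|)x,\qquad|\nabla h_\ell|\le\omega,\qquad\partial_\ell h_\ell=\beta(|x|/\ell).$$
The function $(\ell,x)\mapsto h_\ell(x)$ is convex, being the perspective of a convex function. Its first and second derivatives are bounded when $\ell$ stays in a compact subset of $(0,\infty)$.

For a density $f$ and $y\in\R^3$, define
$$H_{y,\ell}(f)=\int f^\gamma\Delta h_\ell(x-y)\dd x-G\big(f,\nabla h_\ell(\cdot-y)\big).$$

\begin{lemma}\label{weight}
With $r=\max(|x|,|z|)$ we have
\begin{equation}\label{ker}
\frac{(\nabla h_1(x)-\nabla h_1(z))\cdot(x-z)}{|x-z|^2}\le(1+s(r))w(r)\le2w(r).
\end{equation}
Suppose that, for $i=1,2$, $j(f1_B)\le j_i$ for all balls of radius $R_i\in(0,\infty]$. Then
\begin{multline}\label{Hy}
H_{y,\ell}(f)\ge\big(3-\varepsilon-3(1+\varepsilon)j_1\big)\int f^\gamma(w_\ell-v_\ell)+(2-6j_2)\int f^\gamma v_\ell\\
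-M(f)^2\Big(\frac{w_\ell(R_1)}{R_1}+\frac{v_\ell(R_2)}{R_2}\Big),
\end{multline}
where the weights in the integrals are evaluated at $|x-y|$.
\end{lemma}

\begin{proof}
Let $|z|\le|x|=r$. The numerator in \eqref{ker} is at most
$$w(r)|x-z|^2+\big(w(|z|)-w(r)\big)|z|\,|x-z| .$$
Since $-w'=sw/r$ and $r\mapsto rs(r)w(r)$ is nondecreasing,
$$\big(w(|z|)-w(r)\big)|z|\le|z|\,rs(r)w(r)\int_{|z|}^r\frac{\mathrm dr'}{r'^2}=s(r)w(r)(r-|z|).$$
As $r-|z|\le|x-z|$, this proves \eqref{ker}.

Considering $r\le L$ and $r\ge L$ separately, we see that $sw\le\varepsilon(w-v)+v$. Hence
$$\Delta h_1=(3-s)w\ge(3-\varepsilon)(w-v)+2v,\qquad(1+s)w\le(1+\varepsilon)(w-v)+2v .$$
Rescale these inequalities by $\ell$ and center them at $y$. Then apply Lemma \ref{loc} with $\phi=w_\ell-v_\ell$ and with $\phi=v_\ell$.
\end{proof}

\subsection{Selection of the scale}

Set
$$H(t,\ell)=\int\rho(t,y)H_{y,\ell}(\rho(t))\dd y,\qquad N(t,\ell)=\iint\rho(t,x)\rho(t,y)\beta\Big(\frac{|x-y|}\ell\Big)\dd x\dd y .$$
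The function $H$ is measurable in $t$ and continuous in $\ell$, and $|H|\le C(M,\bar U)/\ell$. The function $N$ is jointly continuous, and it increases strictly in $\ell$ from $0$ to $\beta(0)M^2$. For $0<\kappa<\beta(0)M^2$, the equation
$$N(t,\ell_\kappa(t))=\kappa$$
therefore defines a continuous function $\ell_\kappa(t)>0$.

\begin{proposition}\label{P4}
For every such $\kappa$ and every $0\le\varphi\in C_c^\infty(0,T)$,
\begin{equation}\label{key}
\int_0^T\varphi(t)H(t,\ell_\kappa(t))\dd t\le\omega M\Pi\,\|\varphi'\|_{L^1}.
\end{equation}
\end{proposition}

\begin{proof}
Define
\begin{multline*}
J(t,\ell)=\iint\rho(t,x)\rho(t,y)(h_\ell-h_1)(x-y)\dd x\dd y\\
+\int_0^t\!\!\iint\rho(x)\rho(y)(u(x)-u(y))\cdot\nabla h_1(x-y)\dd x\dd y\dd t' .
\end{multline*}
This is finite, since $h_\ell-h_1$ is bounded. When $\rho$ has a first moment, $J$ differs from $\iint\rho\rho\,h_\ell$ by a constant. We have $\partial_\ell J=N$ and, by \eqref{e1},
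$$\partial_tJ=\iint\rho(x)\rho(y)(u(x)-u(y))\cdot\nabla h_\ell(x-y)\dd x\dd y,\qquad|\partial_tJ|\le2\omega M\Pi .$$
Consequently
$$\Phi(t)=\min_{\ell>0}\big(J(t,\ell)-\kappa\ell\big)$$
is attained at $\ell_\kappa(t)$, and $\Phi$ has Lipschitz constant at most $2\omega M\Pi$.

Fix $t$ and a small $\tau>0$. Let $\lambda$ be the affine function on $[t-\tau,t+\tau]$ that agrees with $\ell_\kappa$ at both endpoints. Then $\theta(t',x)=h_{\lambda(t')}(x)$ is convex in $(t',x)$. Put $\Psi(t')=J(t',\lambda(t'))-\kappa\lambda(t')$. Lemma \ref{vir}(ii) and $P\ge\rho^\gamma$ give
$$\Psi''(t')\ge2H(t',\lambda(t'))$$
in distributions. Since $\Psi(t\pm\tau)=\Phi(t\pm\tau)$ and $\Psi(t)\ge\Phi(t)$, it follows that
$$\frac{\Phi(t+\tau)+\Phi(t-\tau)-2\Phi(t)}{\tau^2}\ge2\int_{-1}^1(1-|\sigma|)H\big(t+\sigma\tau,\lambda(t+\sigma\tau)\big)\dd\sigma .$$

Multiply by $\varphi(t)$ and integrate in $t$. On the right, use $t'=t+\sigma\tau$ as the new variable. The second argument of $H$ is a convex combination of the two values $\ell_\kappa(t'-\sigma\tau\pm\tau)$, so it tends to $\ell_\kappa(t')$ as $\tau\to0$. By dominated convergence,
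$$2\int\varphi H(t,\ell_\kappa)\dd t\le\int\varphi''\Phi\dd t\le2\omega M\Pi\|\varphi'\|_{L^1}.\qedhere$$
\end{proof}

\subsection{A global estimate for arbitrary mass}

For $0<\delta\le\frac12$, define the Borel function
$$\Lambda_\delta(t)=\sup\big\{R:\ j(\rho(t)1_B)\le1-\delta\text{ for all balls $B$ of radius }R\big\}\in(0,\infty].$$
When $\gamma=\frac43$, it is the infimum of the radii of balls that hold more than the mass $(1-\delta)^{3/2}\Mc$. The next theorem shows that such cores are the only obstruction to a global bound.

\begin{theorem}\label{T4}
Let a weak solution satisfy \eqref{bounds} and $M\le\bar M$. Then
$$\frac{Z(T)}{4M^{1/3}}\le X(T)\le C\Big(\Pi+\int_0^T\frac{\mathrm dt}{\Lambda_\delta(t)^2}\Big),$$
where $C=C(\gamma,\delta,\bar M,\bar U)$. If $\gamma=\frac43$, then $C$ does not depend on $\bar U$.
\end{theorem}

\begin{proof}
We may assume $T<\infty$, so that $X(T)<\infty$. Write $\Lambda=\Lambda_\delta$.

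\textbf{Step 1.} Let $m>0$ be small. If $M\le2m$, set $r_1(t)=\infty$. Otherwise let $r_1(t)\le r_2(t)$ be the smallest radii of balls holding the masses $m$ and $2m$. These radii are attained, because $\sup_y\rho(t)(B(y,R))$ is attained and continuous in $R$. In both cases, every ball of radius $r_1$ holds mass at most $2m$.

Let $\mathcal M$ denote the Hardy--Littlewood maximal operator. Splitting the integral at a suitable radius, as in \cite{He}, gives
\begin{equation}\label{hed}
\int\frac{f(z)}{|x-z|^2}\dd z\le C\,M(f)^{1/3}(\mathcal Mf(x))^{2/3}.
\end{equation}
Hence
\begin{align*}
\int_{R_0<|x-z|<r_1}\frac{\rho(z)}{|x-z|^2}\dd z&\le C\min\big(mR_0^{-2},\,m^{1/3}(\mathcal M\rho)^{2/3}\big)\\
&\le Cm^{5/3-\gamma}R_0^{3\gamma-4}(\mathcal M\rho)^{\gamma-2/3}.
\end{align*}
By the maximal theorem,
$$I(t)\le Cm^{5/3-\gamma}R_0^{3\gamma-4}\int\rho^{\gamma+1/3}\dd x+\frac{M^2}{r_1^2}.$$

By \eqref{ZX}, we can fix $m$ so small that the time integral of the first term is at most $X(T)/2$. We also require $(2m/M_*)^a(\bar U/U_*)^{b-1}\le\frac16$. For $\gamma=\frac43$, neither condition involves $\bar U$. We obtain
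\begin{equation}\label{Xr}
X(T)\le2\Pi+2M^2\int_0^Tr_1^{-2}\dd t .
\end{equation}
It remains to estimate the last integral when $M>2m$.

\textbf{Step 2.} Take $\varepsilon=\delta/4$. Apply \eqref{Hy} with $(j_1,R_1)=(1-\delta,\Lambda)$ and $(j_2,R_2)=(\frac16,r_2)$. Both coefficients in \eqref{Hy} are then at least $\delta$, and $w_\ell(\Lambda)\le\omega/\Lambda$.

Let $B$ be a ball of radius $r_1$ and mass $m$. H\"older's inequality gives
$$\bar U\ge\int_B\rho^\gamma\ge m^\gamma|B|^{1-\gamma}=c\,m^\gamma r_1^{4-3\gamma}/r_1 .$$
In particular $r_1$ is bounded below, and $\delta m\int_B\rho^\gamma\ge c_0/r_1$ for some $c_0>0$. The constant $c_0$ does not depend on $L$, and for $\gamma=\frac43$ it does not depend on $\bar U$. Keeping only $x,y\in B$ in the positive terms, we find
$$\widetilde H(t,\ell):=H(t,\ell)+\frac{\bar M^3\omega}{\Lambda^2}\ge c_0\frac{w_\ell(2r_1)}{r_1}-\bar M^3\frac{v_\ell(r_2)}{r_2}.$$

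Fix $L$ so large that $\bar M^3w(L)\le c_0/2$. If $\ell\ge2r_1$, then $w_\ell(2r_1)=1/\ell$ and $v_\ell\le w(L)/\ell$. If $\ell\le2r_1$, then $w_\ell(2r_1)\ge1/(2r_1)$ and $v_\ell(r_2)\le\omega/r_2$. Therefore
\begin{equation}\label{two}
\widetilde H\ge\frac{c_0}{2r_1\ell}\quad(\ell\ge2r_1),\qquad\widetilde H\ge\frac{c_0}{2r_1^2}-\frac{\bar M^3\omega}{r_2^2}\quad(\ell\le2r_1).
\end{equation}

\textbf{Step 3.} We claim that there are constants $A,c>0$ such that, for every $t$,
\begin{equation}\label{sum}
\int_0^{\beta(0)M^2}e^{A\kappa}\widetilde H(t,\ell_\kappa(t))\dd\kappa\ge\frac c{r_1(t)^2}.
\end{equation}
Put $\kappa_1=N(t,2r_1)$ and $\kappa_2=N(t,4r_1)$. By \eqref{two}, the integrand is positive for $\kappa\ge\kappa_1$. Fix $\Gamma\ge1$ with $\Gamma^2\ge4\bar M^3\omega/c_0$.

Suppose first that $r_2\ge\Gamma r_1$. Then $\widetilde H\ge c_0/(4r_1^2)$ for $\kappa\le\kappa_1$. Since $\kappa_1\ge m^2\beta(1)$, \eqref{sum} holds for any $A>0$.

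Suppose next that $r_2<\Gamma r_1$. Let $B'$ be a ball of radius $r_2$ and mass $2m$. For every $y\in B'$, the set $B'\setminus B(y,r_1)$ holds mass at least $m$. So the pairs with $r_1\le|x-y|\le2\Gamma r_1$ have $\rho\otimes\rho$-measure at least $2m^2$. Hence
$$\kappa_2-\kappa_1\ge c_1:=2m^2\min_{1\le r\le2\Gamma}\big(\beta(r/4)-\beta(r/2)\big)>0 .$$
By \eqref{two}, $\widetilde H\ge c_0/(8r_1^2)$ for $\kappa_1\le\kappa\le\kappa_2$, and $\widetilde H\ge-\bar M^3\omega/r_1^2$ for $\kappa\le\kappa_1$. The left side of \eqref{sum} is therefore at least
$$\frac{e^{A\kappa_1}}{Ar_1^2}\Big(\frac{c_0}8\big(e^{Ac_1}-1\big)-\bar M^3\omega\Big).$$
Choosing $A$ so that the bracket is at least $1$ proves \eqref{sum}.

\textbf{Step 4.} Integrate \eqref{key} against $e^{A\kappa}\dd\kappa$. Since $\widetilde H$ is bounded below by \eqref{two}, we may exchange the integrals and use \eqref{sum}. Let $\varphi$ increase to $1$ with $\|\varphi'\|_{L^1}\le2$. This gives
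$$\int_0^Tr_1^{-2}\dd t\le C\Big(\Pi+\int_0^T\Lambda^{-2}\dd t\Big).$$
Together with \eqref{Xr} and \eqref{ZX}, this proves the theorem.
\end{proof}

\section{Global estimates for $\gamma=\frac43$}\label{s5}

All constants in this section are universal. Theorem \ref{T4} already bounds $Z(\infty)$ for each $M<\Mc$. To find the optimal dependence on $M$, we apply Proposition \ref{P4} once more, with a different weight. Take $\varepsilon=\frac1{128}$, and take $L$ so large that $w(L)\le\frac1{128}$.

\subsection{Coercivity near the Chandrasekhar mass}

\begin{lemma}\label{top}
There are $\eta\in(0,\frac14]$ and $c>0$ with the following property. Suppose that $\Mc/2\le M\le\Mc$, and that $\rho(t)$ has mass at most $\eta$ outside some ball of radius $\eta\ell$. Then $H(t,\ell)\ge c(\Mc-M)\ell^{-2}$.
\end{lemma}

\begin{proof}
By a translation and the scaling $\rho\mapsto\ell^3\rho(\ell\,\cdot)$, we may assume that $\ell=1$ and that the ball is $B_\eta$. Write $H_y=H_{y,1}$. Let $B=B_{1/2}$, let $\mu\le\eta$ be the mass outside $B$, and put $U_B=\int_B\rho^{4/3}$. Since $\rho(B_\eta)\ge\Mc/4$, H\"older's inequality gives $U_B\ge c/\eta$.

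For a large constant $n$, define
$$D=B\cap\{\rho>(nU_B)^3\},\qquad\rho_1=\rho1_{B\setminus D},\qquad\rho_2=\rho-\rho_1 .$$
Then $\rho(D)\le1/n$. Thus $j(\rho_2)\le\frac16$ if $n$ is large and $\eta$ is small.

Let $V_1=|x|^{-1}*\rho_1$. For any $r>0$, splitting the convolution at distance $r$ gives
$$V_1\le C\big((nU_B)^3r^2+U_B^{3/4}r^{-1/4}\big).$$
With $r=n^{-4/3}/U_B$ we get $V_1\le Cn^{1/3}U_B$. Hence $V_1\le Cn^{-2/3}\rho^{1/3}$ on $D$.

Outside $B$, the part of $\rho_1$ in $B_\eta$ contributes at most $4\Mc\le C\eta U_B$ to $V_1$. The remaining part has mass at most $\eta$ and density at most $(nU_B)^3$, so it contributes at most $Cn\eta^{2/3}U_B$. Fixing first $n$ and then $\eta$, we obtain
$$V_1\le\frac14\rho^{1/3}\ \text{ on }D,\qquad V_1\le\frac{U_B}{32\Mc}\ \text{ outside }B .$$

By \eqref{ker}, the cross term in $G$ is at most $2\int\rho_2V_1\,w(|z-y|)\dd z$. By \eqref{Hy} with $j_1=j_2=\frac16$ and $R_1=R_2=\infty$, we have $H_y(\rho_2)\ge\int\rho_2^{4/3}w(|z-y|)\dd z$. Therefore
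\begin{equation}\label{split}
H_y(\rho)\ge H_y(\rho_1)+\frac12\int_D\rho^{4/3}w(|z-y|)\dd z-\frac{\mu U_B}{16\Mc}.
\end{equation}

Put $d=\Mc-M$. If $y\in B$, then $\nabla h_1(x-y)=x-y$ and $w(|x-y|)=1$ for $x\in B$. Lemma \ref{sharp} and $M(\rho_1)\le M-\mu$ give
$$H_y(\rho_1)=3U(\rho_1)-W(\rho_1)\ge3\big(1-j(\rho_1)\big)U(\rho_1)\ge2\,\frac{d+\mu}{\Mc}\,U(\rho_1).$$
Since $d+\mu\le\Mc$, the first two terms on the right of \eqref{split} add up to at least $(d+\mu)U_B/(2\Mc)$.

If $y\notin B$, then \eqref{Hy} with $j_1=j_2=1$ and $R_1=R_2=\infty$ gives
$$H_y(\rho_1)\ge-4(\varepsilon+w(L))U(\rho_1)\ge-U_B/16 .$$
Integrating \eqref{split} against $\rho(y)\dd y$, we conclude that
$$H(t,1)\ge\frac{(d+\mu)U_B}8-\frac{\mu U_B}{16}-\frac{\mu U_B}{16}=\frac{d\,U_B}8\ge cd .\qedhere$$
\end{proof}

\subsection{The upper bound}

Consider an admissible solution with $M<\Mc$. By Lemma \ref{sharp},
$$\frac12\int\rho|u|^2\dd x+3\big(1-(M/\Mc)^{2/3}\big)\int P\dd x\le E$$
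for a.e.\ $t$. So \eqref{bounds} holds with $\Pi=\sqrt{2ME}$ and some $\bar U<\infty$. We claim that, for a universal $\delta\in(0,\frac14]$,
\begin{equation}\label{Lam}
\int_0^T\Lambda_\delta^{-2}\dd t\le\frac{C\,\Pi}{\Mc-M}.
\end{equation}
If $M\le\Mc/2$, then $\Lambda_\delta=\infty$. Suppose $M>\Mc/2$, and take
$$\kappa=\beta(0)M^2-\kappa_0,\qquad\kappa_0=\tfrac12\eta\Mc\big(\beta(0)-\beta(\eta)\big).$$
By the definition of $\ell_\kappa$,
$$\iint\rho(x)\rho(y)\big(\beta(0)-\beta(|x-y|/\ell_\kappa)\big)\dd x\dd y=\kappa_0 .$$
The pairs with $|x-y|\ge\eta\ell_\kappa$ therefore have measure at most $\eta M$. Hence, for some $y$, the mass outside $B(y,\eta\ell_\kappa)$ is at most $\eta$. Lemma \ref{top} and Proposition \ref{P4} now yield
\begin{equation}\label{ell}
\int_0^T\ell_\kappa^{-2}\dd t\le\frac{C\,\Pi}{\Mc-M}.
\end{equation}

Next let $B$ be a ball of radius $R$ with $j(\rho1_B)>1-\delta$. The mass outside $B$ is less than $2\delta\Mc$, so
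$$\beta(0)M^2-N(t,\ell)\le\Mc^2\big(\beta(0)-\beta(2R/\ell)\big)+4\delta\Mc^2\beta(0).$$
The right side is less than $\kappa_0$ if $\delta$ is small and $\ell=CR$ with $C$ large. Thus $\ell_\kappa\le C\Lambda_\delta$, and \eqref{Lam} follows from \eqref{ell}.

Theorem \ref{T4} with $\bar M=\Mc$ and \eqref{Lam} give
$$\frac{Z(T)}{4M^{1/3}}\le X(T)\le\frac{C\sqrt{ME}}{1-M/\Mc}.$$
Finally, \eqref{hed} and the maximal theorem give $\int\rho|\nabla V|\dd x\le CM^{1/3}\int\rho^{5/3}\dd x$. Since $M<\Mc$, this completes the proof of \eqref{main}.

\subsection{Optimality}

We use the homologous solutions of \cite{GW,FL}, with the variational description of their profiles from \cite{BCL}. Let $M<\Mc$ and $Q=3U-W$. Minimize
$$Q(f)+\frac12\int|x|^2f\dd x$$
over densities of mass $M$. By Lemma \ref{sharp}, a minimizing sequence is bounded in $L^{4/3}$ and has bounded second moment. Along a narrowly convergent subsequence $W$ converges, as in Section \ref{s2}. Hence a minimizer $f$ exists.

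Pushing $f$ forward by $x\mapsto x+\sigma\psi(x)$ with $\psi\in C_c^1$, and differentiating at $\sigma=0$, we get
\begin{equation}\label{EL}
\int f^{4/3}\dv\psi\dd x-G(f,\psi)=\int f\,x\cdot\psi\dd x .
\end{equation}
Dilations give $Q(f)=\int|x|^2f\dd x=:q$, so the minimum is $3q/2$.

We compare $f$ with the mass-preserving dilations of $f_0=(M/\Mc)\rho_*$. We have $Q(f_0)\le CM^{4/3}(1-M/\Mc)$ and $\int|x|^2f_0\dd x\le CM$. Optimizing the dilation gives
\begin{equation}\label{q}
q^{3/2}\le CM^{11/6}(1-M/\Mc).
\end{equation}

Let $\lambda(t)$ solve $\lambda''=\lambda^{-2}$ with $\lambda(0)=1$ and $\lambda'(0)=0$. By \eqref{EL},
$$\rho=\lambda^{-3}f(x/\lambda),\qquad u=\lambda'x/\lambda,\qquad P=\rho^{4/3}$$
is a global weak solution. Its energy is $E=q(\frac12\lambda'^2+\lambda^{-1})=q$. Since $\int_0^\infty\lambda^{-2}\dd t=\lambda'(\infty)=\sqrt2$, we have $Z(\infty)=\sqrt2\int f^{5/3}\dd x$.

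At least half of the mass of $f$ lies in the ball of radius $(2q/M)^{1/2}$. By H\"older's inequality, $\int f^{5/3}\dd x\ge cM^{8/3}/q$. Therefore
$$\frac{Z(\infty)}{M^{1/3}\sqrt{ME}}\ge cM^{11/6}q^{-3/2},$$
and \eqref{q} gives \eqref{lower}. This proves Theorem \ref{T1}.

\section{Global estimates for $\gamma\in(\frac65,\frac43)$ and asymptotic behavior}\label{s6}

\begin{proof}[Proof of Theorem \ref{T2}]
We use the energy trapping argument of \cite{BC,CCL}. For a weak solution $U(\rho(t))$ need not be continuous, so we run the argument with $W$.

Define $j$ by means of the star $\rho_*$ of mass $M$. Then
$$j(t):=j(\rho(t))=\big(U(\rho(t))/U_*\big)^{b-1},\qquad E_*=3(b-1)U_* .$$
The energy inequality gives $3bU(\rho(t))-W(\rho(t))\le E$ for a.e.\ $t$. By lower semicontinuity of $U$ and continuity of $W$, this holds for all $t\in[0,T)$. Lemma \ref{sharp} then yields
$$3U_*\,j^{1/(b-1)}(b-j)\le E<E_* .$$
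The left side equals $E_*$ at $j=1$. Hence $|j(t)-1|\ge\delta$ for some $\delta=\delta(\gamma,E/E_*)\in(0,\frac12]$.

If $j(t)<1$, then $W\le3jU<3U_*$. If $j(t)>1$, then $W\ge3bU-E>3U_*$. Since $W(\rho(t))$ is continuous and $j(0)<1$, we have $j(t)\le1-\delta$ for all $t$.

It follows that $U(\rho(t))\le U_*$ and $\Lambda_\delta=\infty$. Moreover, $W\le3\int P\dd x$ and $b>1$ give $\frac12\int\rho|u|^2\dd x\le E$. Theorem \ref{T4} applies with $\bar U=U_*$ and $\Pi=\sqrt{2ME}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In both cases we have shown that $X(\infty)<\infty$. We use the test functions $\theta=t\varphi(x/t)$ for $t>1$, as in the propagation estimate of Graf \cite{Gr}. They satisfy
$$(\sigma,\xi)^TD^2\theta\,(\sigma,\xi)=\frac1t\Big(\xi-\frac{\sigma x}t\Big)^T\nabla^2\varphi\Big(\frac xt\Big)\Big(\xi-\frac{\sigma x}t\Big).$$
The choice $\theta_0=\sqrt{t^2+|x|^2}$ in \eqref{mor} proves \eqref{graf}.

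Now let $\theta$ be any convex function as in Lemma \ref{vir} on $(1,\infty)\times\R^3$. Then $G(\rho,\nabla\theta)\ge0$ and $F_\theta$ is bounded. By \eqref{mor}, $\int S:D^2\theta\dd x$ is integrable in time. Lemma \ref{vir}(i) shows that $F_\theta'\in L^1(1,\infty)$, so $F_\theta$ has a limit at infinity.

For $\varphi\in C_c^\infty(\R^3)$ and $\theta=t\varphi(x/t)$, the function $\theta+C\theta_0$ is convex if $C$ is large. So $F_\theta$ has a limit for this $\theta$ too. Since $F_\theta=\frac{\mathrm d}{\mathrm dt}\int\rho\theta\dd x$, the integral $\int\rho\,\varphi(x/t)\dd x=t^{-1}\int\rho\theta\dd x$ converges.

Finally, \eqref{lip} applied to $\min(1,|x|/Rt)$ gives
$$\limsup_{t\to\infty}\int_{|x|\ge Rt}\rho(t)\dd x\le\frac\Pi R .$$
No mass is lost in the limit, and the convergence is narrow.
\end{proof}

\end{document}
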